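\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Hs}{\mathbb H}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bb}{\mathbf b}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\en}[1]{\|#1\|_{\mathcal H}}
\newcommand{\tn}[1]{\|#1\|_{L^2}}

\begin{document}

\title[Complete Diffusive Expansion]{Complete Diffusive Expansion for Neutron Transport Equation in Non-Convex Domains}
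\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q49, 82D75; Secondary 35C20, 26E10}
\keywords{non-convex domains, transport equation, diffusive expansion, resolution of singularities}

\begin{abstract}
For the steady neutron transport equation with in-flow data in a non-convex domain, Guo and Wu justified the leading term of the diffusive expansion, with an $L^2$ error $O(\e^{1/2})$ in the Knudsen number $\e$. We prove that in every bounded domain with analytic boundary, convex or not, the expansion continues to all orders, in rational powers of $\e$ and integer powers of $\ln\e$. This holds in the interior, for the $L^2$ error itself, and along every analytic curve that approaches the boundary or the grazing set. We also find the exact regularity needed among Denjoy--Carleman classes. The interior expansion exists for every quasianalytic boundary, while each non-quasianalytic class contains a domain with no expansion beyond order seven. In particular, the all-order expansion is false for $C^\infty$ domains.
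\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

Let $\Omega\subset\R^3$ be a bounded domain of class at least $C^3$, with outward unit normal $n$. No convexity is assumed. We study, as $\e\to0$, the solution of
\begin{align}\label{transport}
\begin{cases}
w\cdot\nabla_xu^\e+\e^{-1}\big(u^\e-\overline{u^\e}\big)=0&\text{in }\Omega\times\Sp,\\
u^\e(x_0,w)=g(x_0,w)&\text{for }x_0\in\p\Omega,\ w\cdot n<0,
\end{cases}
\qquad \overline{u^\e}(x):=\frac1{4\pi}\int_{\Sp}u^\e(x,w)\,dw.
\end{align}
For $x_0\in\p\Omega$, let $\Phi_\infty(x_0)$ be the limit as $\eta\to\infty$ of the bounded solution of the Milne problem $-(w\cdot n)\p_\eta\Phi+\Phi-\overline\Phi=0$, $\eta>0$, with in-flow data $g(x_0,\cdot)$. Let $U_0$ be the harmonic function in $\Omega$ with boundary value $\Phi_\infty$. Guo and Wu \cite[Theorem 1.1]{GW} proved that, for $g$ with three bounded derivatives,
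\begin{align}\label{GW}
\|u^\e-U_0\|_{L^2(\Omega\times\Sp)}\ls\e^{\frac12}.
\end{align}
We ask whether $U_0$ is the first term of an expansion to all orders.

\subsection{Regularity of the Boundary}

Let $\mu(x)$ be the signed distance to $\p\Omega$, positive in $\Omega$. Take a sequence $1=\mathfrak m_0\le\mathfrak m_1\le\cdots$ such that $\mathfrak m_{j+1}/\mathfrak m_j$ is nondecreasing and $\sup_{j\ge1}(\mathfrak m_{j+1}/\mathfrak m_j)^{1/j}<\infty$. Its \emph{Denjoy--Carleman class} $\cC$ consists of the smooth functions that satisfy $|\p^\beta F|\le C^{|\beta|+1}\beta!\,\mathfrak m_{|\beta|}$ on each compact set, for some $C$. This class contains the analytic functions. It is closed under products, composition, differentiation, division by a coordinate and local inversion of maps \cite[Section 4]{BM}. Hence, if $\p\Omega$ is locally a graph of class $\cC$, then $\mu$ is of class $\cC$ near $\p\Omega$.

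The class is \emph{quasianalytic} if its germs are determined by their Taylor series. By the Denjoy--Carleman theorem, this means that $\sum_j\mathfrak m_j/((j+1)\mathfrak m_{j+1})=\infty$. The main example is $\mathfrak m_j\equiv1$, which gives the analytic functions. The Gevrey classes of order greater than one are not quasianalytic.

\subsection{Asymptotic Expansion and Remainder}

An \emph{index set} is a set $E\subset\mathbb Q\times\mathbb N_0$ that contains, for each $N$, only finitely many $(\alpha,\ell)$ with $\alpha\le N$. A function $I(\e)$ has a \emph{complete expansion} if there are an index set and numbers $c_{\alpha,\ell}$ such that, as $\e\to0$,
\begin{align}\label{complete}
I(\e)=\sum_{(\alpha,\ell)\in E,\ \alpha\le N}c_{\alpha,\ell}\,\e^\alpha(\ln\e)^\ell+O(\e^N)\quad\text{for every }N\in\mathbb N.
\end{align}
Accordingly, we look for a decomposition
\begin{align}\label{expand}
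u^\e(x,w)=\sum_{(\alpha,\ell)\in E,\ \alpha\le N}\e^\alpha(\ln\e)^\ell\,U_{\alpha,\ell}(x,w)+R_N(x,w).
\end{align}
The coefficients must be independent of $\e$ and satisfy the interior hierarchy
\begin{align}\label{hierarchy}
U_{\alpha,\ell}=\overline U_{\alpha,\ell}-w\cdot\nabla_xU_{\alpha-1,\ell},\qquad\Delta_x\overline U_{\alpha,\ell}=0,
\end{align}
where $U_{\alpha,\ell}=0$ for $(\alpha,\ell)\notin E$.

\subsection{Literature}

The expansion of \eqref{transport} into interior solutions and Milne layers goes back to \cite{LK,BLP,BSS}. Wu and Guo \cite{WG} showed that its classical $L^\infty$ form fails in a disk, because the Milne solution is singular at the grazing set $w\cdot n=0$. Their geometrically corrected layer was extended to the annulus \cite{WYG} and to convex domains \cite{Wu20,Wu21}. In three-dimensional convex domains it leaves an error $O(\e^{\frac13-})$ in $L^\infty$ \cite[Theorem 2.3.4]{WuBook} and $O(\e^{\frac56-})$ in $L^2$ \cite[Remark 1.2]{GW}. Dematt\`e and Vel\'azquez \cite{DV} obtained the diffusion limit in convex domains from the integral equation for the velocity average, which is also our starting point.

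In a non-convex domain, tangent rays carry discontinuities into the interior, and a thinner layer forms inside the Knudsen layer \cite{Sone}. The proof of \eqref{GW} cuts the grazing set out of the leading boundary layer and is designed to avoid the next one. The same approach gives the rate $\e^{1/2}$ for the unsteady problem \cite{Ouyang}. Recently Ouyang and Wu \cite{OW} obtained this rate in general polygons, as well as an $L^\infty$ approximation in convex polygons. We know of no earlier expansion to all orders in general non-convex analytic domains, and of no earlier smooth domain in which all power-logarithmic expansions fail.

Several of our tools are classical. Half-space factorization is the basis of Widom's expansions for truncated convolution operators \cite{Widom}. The use of resolution of singularities to expand integrals comes from \cite{Atiyah,Jeanquartier}; see also \cite{LR,Greenblatt}. The elementary functions of Section \ref{sec:integrals} are modelled on \cite{DvD,RSW}.

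\subsection{Notation and Convention}

Functions on $\Omega$ are extended by zero unless stated otherwise. We write $\br{\cdot,\cdot}$ for the $L^2_x$ pairing, $\|\cdot\|_\infty$ for the supremum over all points, and $\br x=(1+|x|^2)^{1/2}$. Further, $x=(x',x_3)$, $\Hs=\{x_3>0\}$, $\Gamma(x)=1/(4\pi|x|)$, and $\delta_0$ is the Dirac mass. The Fourier transform is $\widehat F(\xi)=\int e^{-ix\cdot\xi}F\,dx$. For a convolution kernel $F$ on $\R^3$ we put $F_\e=\e^{-3}F(\cdot/\e)$ and $\check F(x)=F(-x)$.

We take $0<\e<\e_0$, with $\e_0<1$ small depending on $\Omega$. The constants in $\ls$, $\simeq$ and $O(\cdot)$ are independent of $\e$. They may depend on $\Omega$ and on the order of the expansion.

\subsection{Main Results}

\begin{theorem}\label{main}
Let $\p\Omega$ be analytic or, more generally, of a quasianalytic class $\cC$. Let $g\in C^\infty(\p\Omega\times\Sp)$.
\begin{enumerate}
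\item[(i)] There are an index set $E\subset\{(0,0)\}\cup\{\alpha>0\}$, depending only on $\Omega$, and solutions $U_{\alpha,\ell}$ of \eqref{hierarchy} with $U_{0,0}=U_0$, with the following property. For every $N$ there is $M=M(N,\Omega)$ such that the remainder in \eqref{expand} satisfies
\begin{align}\label{main est}
|R_N(x,w)|\ls\e^N\mu(x)^{-M}\|g\|_{C^M}\quad\text{in }\Omega\times\Sp.
\end{align}
\item[(ii)] The squared error $\|u^\e-U_0\|_{L^2(\Omega\times\Sp)}^2$ has a complete expansion. It consists of a term $c\e$ and terms with $\alpha>1$.
\item[(iii)] Let $\p\Omega$ be analytic. Let $(x(\e),w(\e))\in\Omega\times\Sp$, for small $\e>0$, be given by convergent power series in a root $\e^{1/j}$. The limit $x(0)$ may lie on $\p\Omega$. Then $u^\e(x(\e),w(\e))$ has a complete expansion.
\end{enumerate}
\end{theorem}

Part (iii) covers the Knudsen layer $\mu\simeq\e$, the grazing regime $\mu\simeq\e^2$, $|w\cdot n|\simeq\e$ of the counterexample in \cite{WG}, and all thinner power scales. The curvatures of $\p\Omega$ may change sign and degenerate in any way.

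It is natural to expect that a $C^\infty$ boundary would suffice. This is false, even at one fixed interior point.

\begin{theorem}\label{counter}
Let $\cC$ be a Denjoy--Carleman class that is not quasianalytic, and let $g=w_3^2$. There are a bounded star-shaped domain $\Omega$ with boundary of class $\cC$ and a point $x_*\in\Omega$ for which no relation
\begin{align}\label{no expansion}
\overline{u^\e}(x_*)=\sum_{j=1}^{j_0}c_j\,\e^{\alpha_j}(\ln\e)^{\ell_j}+O(\e^{7+\nu}),\qquad c_j,\alpha_j\in\R,\quad\ell_j\in\mathbb N_0,\quad\nu>0,
\end{align}
holds as $\e\to0$.
\end{theorem}

Thus \emph{the complete interior expansion holds for all domains of class $\cC$ and all smooth data if and only if $\cC$ is quasianalytic}. If the terms are allowed to depend on $\e$, then any accuracy can be reached in the $C^3$ domains of \cite{GW}, with no derivative of $g$.

\begin{theorem}\label{approx}
Let $\p\Omega$ be $C^3$ and let $g$ be a bounded Borel function. The functions $u_j$ of Section \ref{sec:matching} are obtained in finitely many steps from Dirichlet problems for the Laplacian and explicit integral operators, and they satisfy
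\begin{align*}
\|u^\e-u_j\|_\infty\le C_j\,\e^{\frac j9-\frac52}\|g\|_\infty\quad\text{for every }j\in\mathbb N.
\end{align*}
\end{theorem}

\begin{remark}
We do not compute the index set, and we do not decide whether non-integer exponents occur in (i). The expansions in (iii) are not claimed to be uniform in the curve. We also do not know whether seven is the lowest order at which a smooth domain can fail. Estimate \eqref{GW} is used only to identify the leading terms in (i) and (ii).
\end{remark}

\subsection{Methodology}

The classical hierarchy differentiates each boundary layer to produce the next, and each step worsens the grazing singularity. We never differentiate a boundary layer. Instead we write the equation for $\rho=\overline{u^\e}$ as $T\rho=\e^{-2}f$ and build one approximate inverse $Q$ with
\begin{align*}
\|I-QT\|\ls\e^{\frac19}
\end{align*}
in an energy norm. As in a two-level Schwarz method, $Q$ combines a global solver, the Dirichlet Laplacian, with local solvers, the exact half-space inverses. The size of the exponent does not matter, since iteration reaches any accuracy.

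Each iterate is a finite-dimensional integral. Non-convexity enters it through conditions of the form ``the segment $[x,y]$ lies in $\Omega$''. We treat $\e$ as one more variable and resolve the singularities of the whole integrand at once, after which the Mellin transform gives the expansion. Two of the kernels in $Q$ are infinite series, which we know only up to remainders of finite smoothness. A uniform boundedness argument shows that this is enough.

For Theorem \ref{counter} we cut a groove of width $\delta$ and depth $\delta^4$ into a convex part of the boundary. For $\e\ge\delta$, the flights that it blocks change the interior solution by about $\delta^9\e^{-2}$. This has size $\e^7$ at $\e=\delta$ and decreases as $\e$ grows, which is incompatible with an expansion that is uniform in $\delta$. Baire's theorem then gives a single domain with no expansion.

\section{Asymptotic Analysis}\label{sec:analysis}

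In this section and the next, $\p\Omega$ is only $C^3$.

\subsection{Integral Equation}

Let $t_b(x,w)=\inf\{t>0:x-tw\notin\Omega\}$. The solution of \eqref{transport} is defined at every point by
\begin{align}\label{mild}
u^\e(x,w)=e^{-t_b/\e}g(x-t_bw,w)+\e^{-1}\int_0^{t_b}e^{-t/\e}\rho(x-tw)\,dt,\qquad\rho:=\overline{u^\e}.
\end{align}
Let $k(z)=e^{-|z|}/(4\pi|z|^2)$. This is a probability density with $\widehat k(\xi)=\arctan|\xi|/|\xi|$. For $x,y\in\R^3$, set $\cV(x,y)=1$ if $[x,y]\subset\Omega$ and $\cV(x,y)=0$ otherwise. The set of \emph{blocked pairs} is $\cB=\{(x,y)\in\Omega^2:\cV(x,y)=0\}$. Averaging \eqref{mild} gives
\begin{align}\label{integral}
\rho=K\rho+f,\qquad K\sigma(x):=\int k_\e(x-y)\cV(x,y)\sigma(y)\,dy,
\end{align}
where $f$ is the average of the first term in \eqref{mild}. The kernel of $K$ is symmetric and nonnegative, and $K1\le1-e^{-\operatorname{diam}\Omega/\e}$. Hence $I-K$ has a positive inverse, both on $L^2(\Omega)$ and on bounded Borel functions. Since $|f|\le\|g\|_\infty(1-K1)$, both $|\rho|$ and $|u^\e|$ are at most $\|g\|_\infty$.

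If $g$ is smooth, extend it to $C_c^\infty(\R^6)$ and put $\widetilde g=g+\e w\cdot\nabla_xg$. Then \eqref{mild} becomes
\begin{align}\label{mild2}
u^\e(x,w)=\e^{-1}\int_0^\infty e^{-t/\e}\Big[\cV(x,y)\rho(y)+\big(1-\cV(x,y)\big)\widetilde g(y,w)\Big]_{y=x-tw}dt,
\end{align}
and
\begin{align}\label{source}
f(x)=\int_{\R^3}k_\e(x-y)\big(1-\cV(x,y)\big)\,\widetilde g\Big(y,\frac{x-y}{|x-y|}\Big)dy.
\end{align}
In this case $\rho$ is jointly continuous in $\e>0$ and $x\in\Omega$. Indeed, $K$ and $f$ are continuous in $\e$ for the supremum norm. Also, by Sard's theorem almost every ray from a given $x$ is transversal to $\p\Omega$, so $\cV(\cdot,y)$ is continuous at $x$ for almost every $y$.

On $L^2(\Omega)$ define $T=\e^{-2}(I-K)$ and $T_0\sigma=\e^{-2}\one_\Omega(\sigma-k_\e*\sigma)$. Then $\br{T_0\sigma,v}=\cE(\sigma,v)$, where
\begin{align*}
\cE(\sigma,v):=\frac1{2\e^2}\iint_{\R^6}k_\e(x-y)\big(\sigma(x)-\sigma(y)\big)\big(v(x)-v(y)\big)\,dx\,dy.
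\end{align*}
Let $\cH$ be the Hilbert space of $\sigma\in L^2(\R^3)+L^6(\R^3)$ with finite norm
\begin{align}\label{norm}
\en\sigma^2:=\cE(\sigma,\sigma)=\frac1{(2\pi)^3}\int\frac{1-\widehat k(\e\xi)}{\e^2}|\widehat\sigma|^2d\xi\simeq\int\min(|\xi|^2,\e^{-2})|\widehat\sigma|^2d\xi.
\end{align}
Replacing $\e$ by $2\e$ gives an equivalent norm. Splitting the frequencies at $|\xi|=\e^{-1}$ and using Sobolev's inequality on the low ones, we get
\begin{align}\label{poincare}
\|\sigma\|_{L^2(B(p,d))}\ls(d+\e)\en\sigma\quad\text{for every ball }B(p,d).
\end{align}
Let $\cH(D)$ be the subspace of functions that vanish outside $D$. Then $\cH(\Omega)=L^2(\Omega)$, and on this space $\tn\sigma\ls\en\sigma\ls\e^{-1}\tn\sigma$.

\subsection{Interior Solution}

Since $1-\widehat k(\xi)=\frac13|\xi|^2+O(|\xi|^4)$, we define the interior solver $Q_1\phi=v$ by
\begin{align*}
-\tfrac13\Delta v=\phi\ \text{ in }\Omega,\qquad v=0\ \text{ on }\p\Omega.
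\end{align*}
It is symmetric and maps $L^2(\Omega)$ to $H^2(\Omega)\cap H^1_0(\Omega)$.

\subsection{Boundary Layer}

\subsubsection{Half-Space Problem}

We use the Wiener--Hopf method, keeping the tangential variables. Define $m$ by
\begin{align}\label{def m}
\frac1{1-\widehat k(\xi)}=e^{\widehat m(\xi)}\,\frac{1+|\xi|^2}{|\xi|^2}.
\end{align}
The function $\widehat m$ is real, radial and smooth. For large $|\xi|$ it is a convergent power series in $|\xi|^{-1}$ with no constant term. Hence, away from the origin, $m$ is smooth and all its derivatives decrease rapidly. Up to a smooth function, the term $|\xi|^{-j}$ contributes to $m$ a multiple of $|x|^{j-3}$, or of $|x|^{j-3}\ln|x|$ if $j\ge3$ is odd. A remainder $O(|\xi|^{-M-4})$ contributes a $C^M$ function. By Borel's lemma,
\begin{align}\label{form m}
m(x)=|x|^{-2}A_1(|x|)+A_2(|x|)\ln|x|,
\end{align}
where $A_1$ is a Schwartz function on $\R$ and $A_2\in C_c^\infty(-1,1)$. Put
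\begin{gather*}
m_+=\one_\Hs m,\qquad Y=\sum_{j\ge0}\frac{m_+^{*j}}{j!},\qquad q(x')=\int_0^1\frac{s\,e^{-s|x'|}}{2\pi|x'|}\,ds,\\
\varpi(x)=\one_\Hs(x)\int_{\R^2}\frac{x_3\,q(y')\,dy'}{2\pi(|x'-y'|^2+x_3^2)^{3/2}},\qquad W=Y*(\delta_0+\varpi)=:\delta_0+\omega.
\end{gather*}
Since $q\in L^1(\R^2)$, we have $\|\varpi(\cdot,x_3)\|_{L^1}\ls1$ and $\|\varpi(\cdot,x_3)\|_{L^2}\ls x_3^{-1}$. Thus $\varpi$ and $\omega$ belong to $L^1+L^2$.

\begin{proposition}\label{half}
For $\phi\in L^2(\Hs)$ with bounded support, $G\phi:=\e^2W_\e*\big(\one_\Hs(\check W_\e*\phi)\big)$ belongs to $\cH(\Hs)$, and $\cE(G\phi,v)=\br{\phi,v}$ for all $v\in\cH(\Hs)$.
\end{proposition}

\begin{proof}
We have $\widehat q(\xi')=\int_0^1s(s^2+|\xi'|^2)^{-1/2}ds=\br{\xi'}-|\xi'|$ and $\widehat\varpi=\widehat q/(|\xi'|+i\xi_3)$. Since $2\operatorname{Re}\widehat m_+=\widehat m$, it follows that
\begin{align*}
\widehat W=e^{\widehat m_+}\frac{\br{\xi'}+i\xi_3}{|\xi'|+i\xi_3},\qquad|\widehat W|^2=\frac1{1-\widehat k},\qquad\frac1{\widehat W}=e^{-\widehat m_+}\Big(1-\frac{\widehat q}{\br{\xi'}+i\xi_3}\Big).
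\end{align*}
So $h\mapsto\e W_\e*h$ is unitary from $L^2(\R^3)$ onto $\cH$. The function $(\br{\xi'}+i\xi_3)^{-1}$ is the transform of the integrable function $-2\one_\Hs\p_3(e^{-|x|}\Gamma)$. Hence the inverse map is convolution with a finite measure supported in $\overline\Hs$. As $W$ is also supported in $\overline\Hs$, the space $L^2(\Hs)$ is mapped onto $\cH(\Hs)$. For $v=\e W_\e*h$ with $h\in L^2(\Hs)$ we get $\cE(G\phi,v)=\br{\e\check W_\e*\phi,h}=\br{\phi,v}$.
\end{proof}

\subsubsection{Geometric Substitutions}

Let $r=\e^{1/9}$. Fix $\chi\in C_c^\infty(B(0,1))$ with $\int\chi^2=1$, and put $\chi_p(x)=r^{-3/2}\chi((x-p)/r)$. All integrals in $p$ are taken over the bounded set $\{\mu(p)>-r\}$. Thus $\int\chi_p^2\,dp\le1$, with equality on $\Omega$.

If $\mu(p)\ge r$, let $\Phi_p(x)=x-p+re_3$. If $|\mu(p)|<r$, let $O_p$ be the reflection that exchanges $\nabla\mu(p)$ and $e_3$, or the identity if they agree, and let
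\begin{align*}
\Phi_p(x)=O_p(x-p)+\big(\mu(p)+\beta_p(x)\big)e_3.
\end{align*}
Here $\beta_p(x)=\mu(x)-\mu(p)-\nabla\mu(p)\cdot(x-p)$ on $\overline B(p,r)$, and we extend $\beta_p$ to $\R^3$ by composing it with the nearest-point projection onto this ball. On the ball, the third component of $\Phi_p$ is then $\mu$.

In both cases $\Phi_p$ is an isometry plus a map with Lipschitz constant $O(r)$, so it is a bi-Lipschitz bijection of $\R^3$. The set $D_p:=\Phi_p^{-1}(\Hs)$ coincides with $\Omega$ in $B(p,r)$.

Put $\cE_p(\sigma,v)=\cE(\sigma\circ\Phi_p^{-1},v\circ\Phi_p^{-1})$. The map $\Phi_p$ changes distances and volumes by factors $1+O(r)$. So the kernel of $\cE_p$ differs from $k_\e(x-y)$ by $O(r)k_{2\e}(x-y)$, and
\begin{align}\label{flatten}
|(\cE_p-\cE)(\sigma,v)|\ls r\en\sigma\en v.
\end{align}
For $\phi\in L^2(\Omega\cap B(p,r))$, Proposition \ref{half} gives $G_p\phi\in\cH(D_p)$ with $\cE_p(G_p\phi,v)=\br{\phi,v}$ for all $v\in\cH(D_p)$. Explicitly, for $x\in D_p$,
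\begin{align}\label{Gp}
G_p\phi(x)&=\frac{\e^2\phi(x)}{|\det D\Phi_p(x)|}+\e^{-1}\int\mathcal G\Big(\frac{\Phi_p(x)}\e,\frac{\Phi_p(y)}\e\Big)\phi(y)\,dy,\\
\mathcal G(x,y)&:=\omega(x-y)+\omega(y-x)+\int_\Hs\omega(x-z)\omega(y-z)\,dz.\notag
\end{align}
The boundary layer solver is $Q_2\phi:=\int\chi_pG_p(\chi_p\phi)\,dp$. It maps $L^2(\Omega)$ to itself.

\subsection{Matching Procedure}\label{sec:matching}

We apply $Q_1$ first and then apply $Q_2$ to the residual. That is, we set
\begin{align}\label{iteration}
Q:=Q_1+Q_2(I-T_0Q_1),\qquad\rho_0:=0,\qquad\rho_{j+1}:=\rho_j+Q(\e^{-2}f-T\rho_j).
\end{align}
The approximate solution $u_j$ is the right-hand side of \eqref{mild} with $\rho$ replaced by $f+Kf+K^2\rho_j$.

\section{Remainder Estimate}

Since $T\rho=\e^{-2}f$, the remainder is $\rho-\rho_j=(I-QT)^j\rho$. We estimate $I-QT$ on $\cH(\Omega)$.

\subsection{Estimate of Blocked Pairs}

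\begin{lemma}\label{blocked}
For $\sigma,v\in L^2(\Omega)$,
\begin{align*}
|\br{(T-T_0)\sigma,v}|\le\e^{-2}\iint_\cB k_\e(x-y)|\sigma(y)||v(x)|\,dx\,dy\ls\e^{\frac12}\en\sigma\en v.
\end{align*}
\end{lemma}

\begin{proof}
Pairs with $|x-y|>\e^{1/2}$ contribute at most $\e^{-2}\exp(-\e^{-1/2})\tn\sigma\tn v$. For a shorter blocked pair, $\mu$ has a nonpositive minimum at an interior point of $[x,y]$. Taylor's formula at that point gives $\mu(x),\mu(y)\le C\e$ and $|w\cdot\nabla\mu(x)|\ls\e^{1/2}$, where $w$ is the direction of $x-y$. For fixed $x$ these directions have measure $O(\e^{1/2})$, and the same holds with $x$ and $y$ exchanged. By Schur's test, the short pairs contribute
\begin{align*}
\ls\e^{-2}\e^{\frac12}\|\sigma\|_{L^2(\mu\le C\e)}\|v\|_{L^2(\mu\le C\e)}.
\end{align*}
Finally, $\int_{\Omega^c}k_\e(x-y)\,dy\gtrsim1$ when $0<\mu(x)\le C\e$. The definition of $\cE$ therefore gives $\|\sigma\|_{L^2(\mu\le C\e)}\ls\e\en\sigma$, and likewise for $v$.
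\end{proof}

\subsection{Interior Estimate}

As in the kernel estimate of \cite{GW}, we gain $\e^{1/2}$ by testing with the solution of a Dirichlet problem.

\begin{lemma}\label{coarse}
For $\sigma\in L^2(\Omega)$,
\begin{align*}
\en{(I-Q_1T_0)\sigma}\ls\en\sigma,\qquad\tn{(I-Q_1T_0)\sigma}\ls\e^{\frac12}\en\sigma.
\end{align*}
\end{lemma}

\begin{proof}
For $h=Q_1T_0\sigma$ we have $\tn{\nabla h}^2=3\cE(\sigma,h)$ and $\en h\ls\tn{\nabla h}$. This gives the first bound.

Define $\sigma^*$ on $\R^3$ by $\widehat{\sigma^*}=3(1-\widehat k(\e\xi))|\e\xi|^{-2}\widehat\sigma$. By \eqref{norm},
\begin{align*}
\|\sigma^*-\sigma\|_{L^2(\R^3)}\ls\e\en\sigma,\qquad\|\nabla\sigma^*\|_{L^2(\R^3)}\ls\en\sigma.
\end{align*}
Since $\sigma=0$ outside $\Omega$, the trace inequality on the exterior of $\Omega$ gives
\begin{align*}
\|\sigma^*\|_{L^2(\p\Omega)}^2\ls\|\sigma^*\|_{L^2(\Omega^c)}\|\sigma^*\|_{H^1(\Omega^c)}\ls\e\en\sigma^2.
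\end{align*}
Let $\phi\in L^2(\Omega)$ and $v=Q_1\phi$. Then $\cE(\sigma,v)=\frac13\int_\Omega\nabla\sigma^*\cdot\nabla v$, and Green's identity yields
\begin{align*}
\br{(I-Q_1T_0)\sigma,\phi}=\br{\sigma,\phi}-\cE(\sigma,v)=\br{\sigma-\sigma^*,\phi}-\frac13\int_{\p\Omega}\sigma^*\p_nv.
\end{align*}
As $\|v\|_{H^2(\Omega)}\ls\tn\phi$, the second bound follows.
\end{proof}

\subsection{Boundary Layer Estimate}

\begin{lemma}\label{local}
For $\sigma\in L^2(\Omega)$, we have $\en{(I-Q_2T_0)\sigma}\ls r\en\sigma+r^{-\frac72}\tn\sigma$.
\end{lemma}

\begin{proof}
Write $(I-Q_2T_0)\sigma=\int\chi_ph_p\,dp=:h$, where $h_p=\chi_p\sigma-G_p(\chi_pT_0\sigma)\in\cH(D_p)$. If $v\in\cH(D_p)$, then $\chi_pv\in L^2(\Omega)$, so
\begin{align*}
\cE_p(h_p,v)=(\cE_p-\cE)(\chi_p\sigma,v)+\big[\cE(\chi_p\sigma,v)-\cE(\sigma,\chi_pv)\big].
\end{align*}
The bracket equals
\begin{align*}
\e^{-2}\iint k_\e(x-y)\sigma(x)\big(\chi_p(y)-\chi_p(x)\big)\big(v(y)-v(x)\big)\,dx\,dy+\e^{-2}\int_\Omega\sigma v\,(k_\e*\chi_p-\chi_p).
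\end{align*}
By the Cauchy--Schwarz inequality, the evenness of $k$ and \eqref{poincare}, it is $O(\|\chi_p\|_{C^2}\tn\sigma\en v)$. Taking $v=h_p$ and using \eqref{flatten}, we find
\begin{align*}
\en{h_p}\ls r\en{\chi_p\sigma}+r^{-\frac72}\tn\sigma.
\end{align*}
Since $\int|\chi_p(x)-\chi_p(y)|^2dp\ls r^{-2}|x-y|^2$, we have $\int\en{\chi_p\sigma}^2dp\ls\en\sigma^2+r^{-2}\tn\sigma^2$. For the same reason,
\begin{align*}
|h(x)-h(y)|^2\ls\int|h_p(x)-h_p(y)|^2dp+\frac{|x-y|^2}{r^2}\int_{|p-x|\le r+|x-y|}|h_p(x)|^2dp.
\end{align*}
Multiply by $\e^{-2}k_\e(x-y)$ and integrate. In the last term, fix $z=x-y$ and use \eqref{poincare} on $B(p,r+|z|)$. This gives
\begin{align*}
\en h^2\ls\Big(1+\int k_\e(z)\frac{|z|^2}{\e^2}\frac{(r+|z|)^2}{r^2}\,dz\Big)\int\en{h_p}^2dp\ls\int\en{h_p}^2dp.
\end{align*}
Combining these estimates proves the lemma.
\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of Theorem \ref{approx}]
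We have $I-QT_0=(I-Q_2T_0)(I-Q_1T_0)$. By Lemmas \ref{coarse} and \ref{local}, its norm on $\cH(\Omega)$ is $\ls r+r^{-7/2}\e^{1/2}=2\e^{1/9}$. In particular $QT_0$ is bounded. By Lemma \ref{blocked}, $T_0^{-1}(T-T_0)$ has norm $O(\e^{1/2})$. Hence
\begin{align*}
I-QT=(I-QT_0)-QT_0\,T_0^{-1}(T-T_0)
\end{align*}
has norm $O(\e^{1/9})$. Since $\en\rho\ls\e^{-1}\|g\|_\infty$, we get $\tn{\rho-\rho_j}\le C_j\e^{j/9-1}\|g\|_\infty$.

Next, $k\in L^{4/3}$, so $k*k\in L^2$ and $\|K^2\sigma\|_\infty\ls\e^{-3/2}\tn\sigma$. As $\rho=f+Kf+K^2\rho$,
\begin{align}\label{sup}
\big\|\rho-(f+Kf+K^2\rho_j)\big\|_\infty\le C_j\,\e^{\frac j9-\frac52}\|g\|_\infty.
\end{align}
Inserting this into \eqref{mild} completes the proof.
\end{proof}

We also need an approximate mean value property. Fix a radial $\phi^0\in C_c^\infty(B(0,\frac12))$ with $\phi^0\ge0$ and $\int\phi^0=1$, and put $\phi_{x,d}=d^{-3}\phi^0((\cdot-x)/d)$.

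\begin{lemma}\label{mean}
For $x\in\Omega$, $0<d\le\mu(x)$ and every $L\in\mathbb N$, we have $|\rho(x)-\br{\rho,\phi_{x,d}}|\le C_L(\e/d)^L\|g\|_\infty$.
\end{lemma}

\begin{proof}
We may assume $\e\le d$ and $\|g\|_\infty=1$. By \eqref{integral}, $s:=\rho-k_\e*\rho$ satisfies $|s|\le2e^{-|\mu|/\e}$ on $\R^3$. Let $\zeta=\delta_0-\phi_{0,d}$. By Newton's theorem, the measure $\zeta_1=\zeta+\e^{-2}\Gamma*\zeta$ is supported in $\overline B(0,d/2)$. Its total variation is $O(d^2/\e^2)$.

All moments of $|m|$ are finite. So $\zeta_2=\sum_{j\ge0}m_\e^{*j}/j!$ has total variation $O(1)$, and $O((\e/d)^{L+2})$ outside $B(0,d/4)$. By \eqref{def m}, $\zeta=\zeta_1*\zeta_2*(\delta_0-k_\e)$. Therefore
\begin{align*}
|\zeta*\rho(x)|=|\zeta_1*\zeta_2*s(x)|\ls(d/\e)^2\big(e^{-d/(4\e)}+(\e/d)^{L+2}\big),
\end{align*}
which is the claim.
\end{proof}

\section{Expansion of the Approximate Solution}\label{sec:integrals}

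In this section $\cC$ is quasianalytic. In Lemma \ref{baire} and Proposition \ref{expansion}, the bounds in \eqref{complete} are understood for almost every $\e$. For continuous functions of $\e$ this makes no difference.

\subsection{Elementary Functions}

The \emph{elementary} functions on $\R^d$ form the smallest class that contains the constants and coordinates and is closed under
\begin{align*}
h_1+h_2,\qquad h_1h_2,\qquad1/h_1,\qquad|h_1|^{1/j}\ \ (j\ge1),\qquad(F\one_{[-1,1]^l})(h_1,\dots,h_l).
\end{align*}
Here $1/0:=0$, and $F$ is of class $\cC$ near $[-1,1]^l$. Compositions of elementary maps are elementary, and so is $\one_{\{h>0\}}=(h+|h|)/(2h)$. Using a fine grid of cubes, we see that a function of class $\cC$ near a compact set agrees on that set with an elementary function.

A \emph{monomial} on $(0,1)^d$ is a function $y^au(y)$, where $a\in\mathbb Z^d$ and $u$ is of class $\cC$ and nowhere zero near $[0,1]^d$. A bounded monomial has $a\ge0$, so it is of class $\cC$ near $[0,1]^d$. A \emph{chart} is a diffeomorphism $\tau$ of $(0,1)^d$ onto an open subset of $\R^d$ whose Jacobian is a monomial. An \emph{atlas} is a finite family of charts $\tau_i$ with nonnegative weights $\theta_i\in C_c^\infty([0,1)^d)$ such that the functions $\theta_i\circ\tau_i^{-1}$, extended by zero, add up to $1$ almost everywhere on $\R^d$.

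We use the following form of resolution of singularities \cite[Theorems 5.9 and 5.12]{BM}, due to Hironaka in the analytic case. \emph{Let $F\not\equiv0$ be of class $\cC$ on a connected neighborhood of a compact set. Over a smaller neighborhood there is a proper map $\pi$ of class $\cC$, a finite composite of blowings-up with smooth centers, such that $(F\circ\pi)\det D\pi$ is, in suitable coordinates near each point, a product of powers of the coordinates and a nowhere vanishing function.} Such a $\pi$ is one-to-one off its critical set, and the image of that part has full measure. By quasianalyticity and division by coordinates, every factor of such a product has the same form.

\begin{lemma}\label{atlas}
Given finitely many elementary functions on $\R^d$, there is an atlas in every chart of which each of them is a monomial or zero.
\end{lemma}

\begin{proof}
We first describe how to refine a chart $(\tau,\theta)$ so that a given $F\not\equiv0$, of class $\cC$ near $[0,1]^d$, becomes a monomial. Resolve $F\prod_iy_i(1-y_i)$ near $[0,1]^d$. Cover the compact set $\pi^{-1}([0,1]^d)$ by finitely many coordinate cubes $(-1,1)^d$, near whose closures the product form holds, and take a subordinate smooth partition of unity. Split each cube into its open orthants. On an orthant, $y_i\circ\pi$ and $1-y_i\circ\pi$ have constant signs. So $\pi$ maps it either into $(0,1)^d$ or into the complement, and we keep the orthants of the first kind. The new charts are the maps $\tau\circ\pi$ on these orthants, with weights $\theta\circ\pi$ times the partition functions. In them $F$ is a monomial, and earlier monomials remain monomials.

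Now argue by induction on the construction of the functions. For the coordinates, use the maps $\pm2y$ and $\pm1/(2y)$ in each variable. Products and reciprocals need no change. A sum of two monomials is $y^aF$ with $F$ of class $\cC$, and we refine. For a $j$-th root, substitute $y_i^j$ for each $y_i$. For the last operation, first make each $1-h_i^2$ a monomial or zero. In a given chart, either some $|h_i|>1$ throughout, and the result is zero, or all $|h_i|\le1$. In the second case $F(h_1,\dots,h_l)$ is of class $\cC$ near $[0,1]^d$, and we refine again.
\end{proof}

\subsection{Expansion of Integrals}

A \emph{formula} for a function $I$ on a set $X\subset\R^d$ is an identity
\begin{align}\label{formula}
I(x)=\sum_j\int_{\R^{d_j}}h_j(x,z)\prod_iF_{ji}\big(\varphi_{ji}(x,z)\big)\,dz,
\end{align}
valid at each $x\in X$ where its \emph{majorant} $I^\sharp(x):=\sum_j\int|h_j(x,z)|\,dz$ is finite. The sums and products are finite, and $d_j=0$ is allowed. The functions $h_j$ and maps $\varphi_{ji}$ are elementary. Each \emph{factor} $F_{ji}$ is a bounded Borel function on a set that contains the values of $\varphi_{ji}$ where $x\in X$ and $h_j\neq0$. We use two kinds of factors.
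\begin{itemize}
\item A factor is \emph{smooth} if it is the restriction to a bounded set of a $C^\infty$ function on the whole space.
\item A factor $F$ is \emph{almost smooth} if there is a bounded elementary map $\kappa$ on its domain such that, for every $M$,
\begin{align}\label{almost}
F=F_M+H_M\circ\kappa,
\end{align}
where $H_M\in C_c^M$, and $F_M$ has a formula with smooth factors and bounded majorant.
\end{itemize}
A function is \emph{representable} if it has a formula whose factors are all smooth or almost smooth. By Fubini's theorem, this property is preserved by sums, products, elementary substitutions and integration in some of the variables, and the majorants undergo the same operations.

\begin{lemma}\label{baire}
Let $\Lambda$ be a bilinear map from a product of Fr\'echet spaces to measurable functions of $\e$. Assume that $|\Lambda(v_1,v_2)|\le\e^{-C}p_1(v_1)p_2(v_2)$ for continuous seminorms $p_1,p_2$, and that each $\Lambda(v_1,v_2)$ has a complete expansion. Then one index set serves for all $(v_1,v_2)$. For each $N$, the coefficients and the remainder constant in \eqref{complete} are bounded by a product of continuous seminorms. The same holds for linear maps.
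\end{lemma}

\begin{proof}
Fix $N$. For a finite set $E\subset\mathbb Q\times\mathbb N_0$ and $j\in\mathbb N$, consider the pairs $(v_1,v_2)$ for which there are $|c_{\alpha,\ell}|\le j$ with
\begin{align*}
\Big|\Lambda(v_1,v_2)-\sum_Ec_{\alpha,\ell}\,\e^\alpha(\ln\e)^\ell\Big|\le j\e^{N+1}\quad\text{for a.e. }\e.
\end{align*}
These are countably many closed sets that cover the product. By Baire's theorem one of them contains a set $(v_1^0+B_1)\times(v_2^0+B_2)$, where $B_1,B_2$ are neighborhoods of zero. By bilinearity the same condition holds on $B_1\times B_2$, with $4j$ in place of $j$. The coefficients with $\alpha\le N$ are uniquely determined, and homogeneity finishes the proof.
\end{proof}

\begin{proposition}\label{expansion}
If $I(\e)$ is representable on $(0,\e_0)$ and $I^\sharp\ls\e^{-C}$ for some $C$, then $I$ has a complete expansion.
\end{proposition}

\begin{proof}
It suffices to treat one term of \eqref{formula}, with $h=0$ for $\e\notin(0,\e_0)$. We use induction on the number of factors that are not smooth.

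\emph{Step 1: All factors are smooth.} Then $I=\int hF(\varphi)\,dz$ with $F$ smooth. After multiplication by $\one_{\{h\ne0\}}$, the map $\varphi$ is bounded. Apply Lemma \ref{atlas} in the variables $(\e,z)$ to $\e$, $h$ and the components of $\varphi$, and discard the charts where $h=0$. In the other charts $\e$ and $\varphi$ are bounded, hence smooth on the closed cube. So the measure $I(\e)\,d\e$ is a finite sum of images of measures
\begin{align*}
y^{b}\,\Theta(y)\,\frac{dy_1}{y_1}\cdots\frac{dy_d}{y_d}\quad\text{under}\quad y\mapsto\e=y^au(y),
\end{align*}
where $a\in\mathbb N_0^d$, $b\in\mathbb Z^d$, $u>0$ and $\Theta\in C_c^\infty([0,1)^d)$. Since $\e^Ch$ is integrable over each chart, $b_i+Ca_i>0$ for all $i$.

Localize $\Theta$ by a partition of unity. Pieces supported away from $\{y^a=0\}$ contribute nothing for small $\e$. Near a point where $y_i=0$ and $a_i>0$, take $y_iu^{1/a_i}$ as a new coordinate. We may thus assume $u=1$, with $\Theta\in C_c^\infty([0,\infty)^d)$. The Mellin transform of the image measure is then
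\begin{align*}
\int\prod_iy_i^{a_is+b_i-1}\,\Theta(y)\,dy,\qquad\operatorname{Re}s\ge C.
\end{align*}
Integrating by parts $L$ times in each $y_i$ with $a_i>0$ raises its exponent by $L$ and produces the factor $\pm\prod_{l<L}(a_is+b_i+l)^{-1}$. Hence the transform is meromorphic in $\mathbb C$, has poles only at the rational points $-(b_i+l)/a_i$, and decreases rapidly in vertical strips. Mellin inversion and a shift of the contour to the left give a complete expansion of the density.

\emph{Step 2: Induction.} Write $I=\int hF(\varphi)\Pi\,dz$, where $F$ is almost smooth and $\Pi$ is the product of the other factors. For $H\in C^\infty$ put
\begin{align*}
\Lambda H=\int h\,H(\kappa\circ\varphi)\,\Pi\,dz.
\end{align*}
By the induction hypothesis, $\Lambda H$ has a complete expansion. Fix $N$. By Lemma \ref{baire}, there is $M$ such that its coefficients and its remainder to order $N$ are controlled by $\|H\|_{C^M}$. By density, $\Lambda H$ has an expansion to order $N$ for every $H\in C_c^M$.

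Now use \eqref{almost} with this $M$:
\begin{align*}
I=\Lambda H_M+\int hF_M(\varphi)\Pi\,dz.
\end{align*}
After we insert the formula for $F_M$, the last integral has fewer non-smooth factors, and its majorant is still $O(\e^{-C})$. So $I$ has an expansion to order $N$. As $N$ is arbitrary and asymptotic coefficients are unique, $I$ has a complete expansion.
\end{proof}

\subsection{Representation of the Kernels}

From now on $\p\Omega$ is of class $\cC$ and $g$ is smooth. Then $\one_\Omega$ is elementary. So are $\max(-c,\min(c,\mu))$ and the derivatives of $\mu$ on $\{|\mu|\le c\}$, for small $c$. To write an integral over $\p\Omega$ or $\Sp$ in the form \eqref{formula}, cover the surface by finitely many boxes in which it is a graph, and divide by the number of boxes that contain the point.

Let $\cT$ be the space of functions $\sigma(\e,x)$ on $(0,\e_0)\times\Omega$ with the following property: for every $N$ there is a representable $\sigma_N(\e,x)$ such that
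\begin{align*}
\|\sigma-\sigma_N\|_\infty\ls\e^N,\qquad\|\sigma_N^\sharp\|_\infty\ls\e^{-C_N}\quad\text{for some }C_N.
\end{align*}
An integral operator preserves $\cT$ if its kernel $A(\e,x,y)$ is representable and $\sup_x\int A^\sharp\,dy\ls\e^{-C}$ for some $C$.

\begin{lemma}\label{kernels}
The operators $T_0$, $Q_2$ and $Q_1$, defined at every point by their integral formulas, preserve $\cT$.
\end{lemma}

\begin{proof}
\emph{The operator $T_0$.} Let $\kappa(x)=(2x,|x|^2-1)/(1+|x|^2)$ be the inverse stereographic projection. If $F\in C^M$ and its derivatives up to order $M\le\infty$ decrease rapidly, then for every $L$
\begin{align}\label{stereo}
F=\br x^{-L}\,H\circ\kappa\quad\text{with }H\in C_c^M.
\end{align}
This applies to $\chi$, $A_1$, $A_2$, and to $e^{-t}$ on $t\ge0$. Also $\ln|x|=-\int_{|x|}^1dt/t$. By \eqref{form m}, the functions $k$, $m_+$ and $q$ therefore have formulas with smooth factors and
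\begin{align*}
k^\sharp+m_+^\sharp\ls|x|^{-2}\br x^{-6},\qquad q^\sharp\in L^1(\R^2).
\end{align*}
In particular $T_0$ preserves $\cT$.

\emph{The operator $Q_2$.} Let $Y_l=\sum_{j\ge l}m_+^{*j}/j!$. We claim that $\br x^4Y_4$ is almost smooth. Since $\br x^4m_+^\sharp\in L^1\cap L^{4/3}$, Young's inequality shows that $\br x^4m_+^{*j}$ is continuous and has a bounded majorant for each $j\ge4$. By \eqref{form m}, each function $x^\beta m_+$ changes by $O(|z|^{1/2})$ in $L^1$ under translation by $z$. Hence every derivative of $\widehat m_+$ is $O(\br\xi^{-1/2})$, and every derivative of $\widehat Y_l$ is $O(\br\xi^{-l/2})$. So \eqref{stereo} applies to $Y_l$ when $l>2M+6$. The identity $Y_4=\sum_{4\le j<l}m_+^{*j}/j!+Y_l$ now gives \eqref{almost}.

It follows that $Y-\delta_0$ is representable with majorant in $L^1$. Then $\varpi$ and $\omega$ are representable with majorants in $L^1+L^2$. Hence $\mathcal G$ is representable, and $\mathcal G^\sharp(x,y)$ is bounded by a function of $x-y$ in $L^1+L^\infty$. For $x\in B(p,r)$, both $\Phi_p(x)$ and $\det D\Phi_p(x)$ are elementary in $(\e,p,x)$. By \eqref{Gp}, $Q_2$ is the sum of a multiplication operator and an integral operator that both preserve $\cT$.

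\emph{The operator $Q_1$.} We use classical facts on layer potentials \cite[Chapter 7, Section 11]{Taylor}. Put
\begin{align*}
\mathcal D\sigma(x)=\int_{\p\Omega}D(x,y)\sigma(y)\,dS_y,\qquad D(x,y)=2\Gamma(x-y)-2\p_{n_y}\Gamma(x-y).
\end{align*}
The kernel $D$ is elementary and $\sup_x\int|D|\,dS_y<\infty$. The interior trace of $\mathcal D\sigma$ is $(I+\cK)\sigma$. Here $\cK$ is a pseudodifferential operator of order $-1$ on $\p\Omega$, with kernel $D(x,y)=O(|x-y|^{-1})$.

Suppose $(I+\cK)\sigma=0$. Then $\sigma$ is smooth and $v=\mathcal D\sigma$ vanishes in $\Omega$. By the jump relations, the exterior traces of $v$ and $\p_nv$ both equal $-2\sigma$. Thus $\int_{\Omega^c}|\nabla v|^2=-4\int_{\p\Omega}\sigma^2$, and $\sigma=0$. By the Fredholm alternative, $I+\cK$ is invertible on $C(\p\Omega)$ and on every $H^s(\p\Omega)$. For bounded $\phi$ we obtain
\begin{align*}
Q_1\phi=3\,\Gamma*\phi-3\,\mathcal D\big(I-\cK+\cK^2+\mathcal R_3\big)\big[(\Gamma*\phi)|_{\p\Omega}\big],\qquad\mathcal R_l:=(-\cK)^l(I+\cK)^{-1}.
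\end{align*}
The operator $\mathcal R_l$ maps $H^s$ to $H^{s+l}$ for all $s$, so its kernel is $C^M$ when $l>2M+2$. For $j\ge3$ the kernel of $\cK^j$ is continuous, and it is an integral of an elementary function with bounded majorant. Since $\mathcal R_3=\sum_{3\le j<l}(-\cK)^j+\mathcal R_l$, the kernel of $\mathcal R_3$ is almost smooth, with $\kappa$ the identity on $\p\Omega\times\p\Omega$. So $Q_1$ preserves $\cT$.
\end{proof}

The next lemma treats the grazing segments without any classification of their tangencies.

\begin{lemma}\label{visibility}
For every $L\in\mathbb N$ there is an elementary function $\cV_L(\e,x,y)\in\{0,1\}$, vanishing for $y\notin\Omega$, such that
\begin{align*}
\sup_{x\in\Omega}\int k_\e(x-y)\,|\cV-\cV_L|\,dy\ls\e^{\frac L3-1}.
\end{align*}
\end{lemma}

\begin{proof}
For $|x-y|>\e^{1/2}$ put $\cV_L=0$, at an exponentially small cost. Now let $|x-y|\le\e^{1/2}$. If $\mu(x)>\e^{1/2}$, put $\cV_L=\cV=1$. Otherwise $\cV=1$ exactly when $h(t):=\mu(x+t(y-x))$ is positive on $[0,1]$. Let $h_L$ be the Taylor polynomial of $h$ at $0$ of degree $2L$, so that $|h-h_L|\le C\e^Lt$. Put $\cV_L=1$ if $y\in\Omega$ and $h_L>0$ on $[0,1]$, and $\cV_L=0$ otherwise. By the Tarski--Seidenberg theorem, positivity of $h_L$ is a finite Boolean combination of polynomial inequalities in its coefficients. So $\cV_L$ is elementary.

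Fix such an $x$, and let $A$ be the set of $y\in B(x,\e^{1/2})$ with $\cV\ne\cV_L$. On $A$ we have $|\inf_{0<t\le1}h(t)/t|\le C\e^L$. The gradient of $h(t)/t$ in $y$ is $\nabla\mu(x+t(y-x))$. Hence the infimum increases at rate at least $\frac12$ as $y$ moves in the direction $\nabla\mu(x)$. It follows that $|A|\ls\e^L$, and $\int_Ak_\e(x-y)\,dy\ls\e^{-1}|A|^{1/3}$ gives the result.
\end{proof}

\begin{proposition}\label{tame}
The average $\rho=\overline{u^\e}$ belongs to $\cT$.
\end{proposition}

\begin{proof}
By Lemma \ref{visibility}, \eqref{integral} and \eqref{source}, the operator $K$ preserves $\cT$ and $f\in\cT$. By Lemma \ref{kernels} and \eqref{iteration}, $f+Kf+K^2\rho_j\in\cT$ for every $j$. Now apply \eqref{sup}.
\end{proof}

\section{Proof of Main Theorem}

\emph{Part (i).} Let $\phi\in C^\infty(\R^3)$. By Propositions \ref{tame} and \ref{expansion} and continuity in $\e$, the function $\br{\rho,\phi}$ has a complete expansion. Apply Lemma \ref{baire} to $(g,\phi)\mapsto\br{\rho,\phi}$. We obtain an index set $E$ depending only on $\Omega$, and distributions $c_{\alpha,\ell}$, such that for each $N$ and some $M$
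\begin{align*}
\Big|\br{\rho,\phi}-\sum_{\alpha\le N}c_{\alpha,\ell}(\phi)\,\e^\alpha(\ln\e)^\ell\Big|\ls\e^N\|g\|_{C^M}\|\phi\|_{C^M},
\end{align*}
and $|c_{\alpha,\ell}(\phi)|\ls\|g\|_{C^M}\|\phi\|_{C^M}$ for $\alpha\le N$. Since $\rho$ is bounded, only $(0,0)$ and pairs with $\alpha>0$ occur.

By Lemma \ref{mean}, $\rho(x)$ has a complete expansion at each $x\in\Omega$, with coefficients
\begin{align*}
\overline U_{\alpha,\ell}(x):=c_{\alpha,\ell}(\phi_{x,d})\quad\text{for any }0<d\le\mu(x).
\end{align*}
These functions are smooth, and letting $d\to0$ shows that $\overline U_{\alpha,\ell}=c_{\alpha,\ell}$ in $\Omega$. So they have the mean value property and are harmonic. Taking $d=\mu(x)$ and increasing $M$, we obtain
\begin{align}\label{rho exp}
\Big|\rho(x)-\sum_{\alpha\le N}\e^\alpha(\ln\e)^\ell\,\overline U_{\alpha,\ell}(x)\Big|\ls\e^N\mu^{-M}\|g\|_{C^M},\qquad|\nabla^j\overline U_{\alpha,\ell}|\ls\mu^{-M-j}\|g\|_{C^M}.
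\end{align}

In \eqref{mild}, keep only the integral over $0<t<\mu(x)/2$. This costs at most $e^{-\mu/(2\e)}\|g\|_\infty$. Insert \eqref{rho exp}, expand each $\overline U_{\alpha,\ell}(x-tw)$ in $t$ to degree $N$, and extend the integrals of the polynomials to $(0,\infty)$. After a further increase of $M$, each error is bounded by the right-hand side of \eqref{main est}. Since $\e^{-1}\int_0^\infty e^{-t/\e}t^j\,dt=j!\,\e^j$, we get \eqref{main est} with
\begin{align*}
U_{\alpha,\ell}=\sum_{0\le j\le\alpha}(-w\cdot\nabla_x)^j\,\overline U_{\alpha-j,\ell},
\end{align*}
once $E$ is enlarged to be stable under $\alpha\mapsto\alpha+1$. By harmonicity the terms with $j\ge1$ have zero velocity average, so \eqref{hierarchy} holds. Finally, \eqref{GW} gives $U_{0,0}=U_0$.

\emph{Part (ii).} In a smooth local orthonormal frame, $\Phi_\infty(x_0)$ is a fixed bounded linear functional of $g(x_0,\cdot)\in L^\infty$. Hence $\Phi_\infty$ is smooth and $U_0\in C^\infty(\overline\Omega)$. In \eqref{mild2}, replace $\cV$ by $\cV_L$, and replace $\rho$ by a representable function at distance $O(\e^L)$. The result $v_L(\e,x,w)$ is bounded and representable. By Lemma \ref{visibility}, it is within $O(\e^{L/3-1})$ of $u^\e$ in $L^1(\Omega\times\Sp)$. Thus
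\begin{align*}
\|u^\e-U_0\|_{L^2}^2=\iint_{\Omega\times\Sp}(v_L-U_0)^2\,dw\,dx+O(\e^{\frac L3-1}).
\end{align*}
Proposition \ref{expansion} applies to the integral, $L$ is arbitrary, and the left-hand side is continuous in $\e$. So it has a complete expansion. By \eqref{GW}, all its terms are $O(\e)$.

\emph{Part (iii).} For analytic $\p\Omega$, the exit time $t_b(x(\e),w(\e))$ is a bounded subanalytic function of one variable. Near $0$, such a function is a convergent power series in a root of $\e$; see \cite{BM88}. So $x$, $w$ and $t_b$ are continuous and elementary for small $\e>0$. By \eqref{mild} and Proposition \ref{tame}, $u^\e(x(\e),w(\e))$ is continuous and, for each $N$, is within $O(\e^N)$ of a function covered by Proposition \ref{expansion}. This completes the proof of Theorem \ref{main}. \qed

\section{Counterexample for Smooth Domains}

We now prove Theorem \ref{counter}. Thus $\cC$ is not quasianalytic and $g(w)=w_3^2$. In integrals over pairs $(x,y)$ we write $w=(x-y)/|x-y|$.

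\subsection{Construction of the Domains}

By \cite[Theorem 1.3.5]{Hormander}, for any compact interval and any neighborhood of it there is a cutoff $0\le\chi\le1$, equal to $1$ on the interval and supported in the neighborhood, with
\begin{align}\label{cutoff}
\sup_j\|\chi^{(j)}\|_\infty/(j!\,\mathfrak m_j)<\infty.
\end{align}
Choose such cutoffs $\widetilde\chi_i$, $i\in\mathbb N$, with disjoint supports in $(0,\frac12)$, where $\widetilde\chi_i=1$ on an open interval $I_i$ with center $s_i$. Choose also such cutoffs $\chi_i$, supported in $I_i$ and equal to $1$ near $s_i$. For $\bb=(b_i)$ in the compact metrizable space $X=[-1,1]^{\mathbb N}$, define
\begin{gather*}
Z''(s)=\sum_i12a_i(s-s_i)^2\widetilde\chi_i(s),\qquad Z(0)=Z'(0)=0,\\
Z_\bb(s)=Z(s)-\sum_ia_ib_i(s-s_i)^2\chi_i(s).
\end{gather*}
We take $a_i>0$ so small that both series converge absolutely in the norm \eqref{cutoff}, and that $|Z_\bb'|\le c_0$ for a small constant $c_0\le\frac14$. Then $Z_\bb$ is of class $\cC$.

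Let $\theta$ be the second primitive of a nonzero cutoff of class $\cC$ supported in $[1,2]$, with $\theta=0$ on $(-\infty,1]$. Set
\begin{align*}
\psi_\bb(x)=x_3-Z_\bb(x_1)-\theta(|x|^2),\qquad\Omega_\bb=\{\psi_\bb>0\},\qquad x_*=(0,0,\tfrac12).
\end{align*}
The function $x_3-\theta(|x|^2)$ is concave, equals $\frac12$ at $x_*$, and tends to $-\infty$ quadratically. For small $c_0$, it follows that $\nabla\psi_\bb\cdot(x_*-x)>0$ where $\psi_\bb=0$. So the $\Omega_\bb$ are uniformly bounded star-shaped domains of class $\cC$, and they contain $B(x_*,\frac14)$.

Let $\phi=\phi_{x_*,1/4}$, and let $J(\e,\bb)=\br{\rho,\phi}\in[0,1]$, computed in $\Omega_\bb$ for any $\e>0$. By Lemma \ref{mean}, it suffices to find $\bb$ for which $J$ has no expansion of the form \eqref{no expansion}.

For fixed $\e$, the function $J$ is continuous in $\bb$. Indeed, $\cV$ is the indicator of $\{\min_{[x,y]}\psi_\bb>0\}$, and this minimum vanishes only for a null set of pairs. So $\cV$ converges almost everywhere when $\bb$ converges. Hence $f$ converges in $L^2$ and $K$ converges in operator norm, while $\|K\|$ stays away from $1$.

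\subsection{Effect of One Groove}

Fix $i$ and all coordinates of $\bb$ except $b:=b_i$. Write $Z_b$, $\psi_b$, $\Omega_b$ and $J(\e,b)$. Constants may depend on the fixed quantities, but not on the small parameters $b$, $\delta$, $\e$.

\begin{proposition}\label{groove}
There are $\lambda>0$ and a function $\widetilde J(\e,b)$, smooth in $b$ with $|\p_b^5\widetilde J|\ls\e^{-2}$, such that
\begin{align*}
\widetilde J(\e,b)-J(\e,b)=A(\e,b)+O\big(\e^{-2}e^{-\lambda/\e}\big).
\end{align*}
Here $A=0$ for $b\le0$, and $A(\e,\delta^2)\simeq\delta^9\e^{-2}$ for $0<\delta\le\e$.
\end{proposition}

\begin{proof}
\emph{Step 1: A problem with frozen visibility.} On each plane $x_1=s\in(0,\frac12)$, the function $\psi_b$ is concave and its maximum is at least $\frac38$. So $\nabla'\psi_b:=(0,\p_2\psi_b,\p_3\psi_b)$ does not vanish there when $|\psi_b|\le\frac14$. Let $\Psi_b$, with $\Psi_0$ the identity, be the flow of the field $-\p_b\psi_b\,\nabla'\psi_b/|\nabla'\psi_b|^2$, cut off smoothly away from $\{\psi_b=0\}$. It is a compactly supported diffeomorphism of $\R^3$ that maps $\Omega_0$ onto $\Omega_b$, preserves $x_1$, and is the identity for $x_1\notin\operatorname{supp}\chi_i$.

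Let $\cV^0$ and $\cB^0$ be the visibility function and the blocked set of $\Omega_0$. Put $\widetilde\cV(x,y)=\cV^0(\Psi_b^{-1}x,\Psi_b^{-1}y)$. Let $\widetilde\rho$ solve \eqref{integral}, \eqref{source} in $\Omega_b$ with $\widetilde\cV$ in place of $\cV$, and let $\widetilde J=\br{\widetilde\rho,\phi}$. As before, $0\le\widetilde\rho\le1$.

Let $k^b(x,y)=k_\e(\Psi_bx-\Psi_by)\det D\Psi_b(x)\det D\Psi_b(y)$, and let $w^b$ be the direction of $\Psi_bx-\Psi_by$. Then $\sigma=\widetilde\rho\circ\Psi_b$ satisfies, for all $v\in L^2(\Omega_0)$,
\begin{multline*}
\frac1{2\e^2}\iint k^b\big(\sigma(x)-\sigma(y)\big)\big(v(x)-v(y)\big)+\frac1{\e^2}\iint_{\cB^0}k^b\sigma(y)v(x)\\
=\frac1{\e^2}\iint k^b(1-\cV^0)g(w^b)v(x).
\end{multline*}
Now $\Psi_bx-\Psi_by$ is obtained from $x-y$ by a matrix $I+O(b)$ with bounded $b$-derivatives. Hence $|\p_b^jk^b|\ls k_{2\e}(x-y)$ and $|\p_b^jw^b|\ls1$ for every $j$. By Lemma \ref{blocked} with $2\e$, the form on the left and its $b$-derivatives are uniformly bounded on $\cH(\Omega_0)$. The form differs from $\cE$ by $O(|b|+\e^{1/2})$, so it is uniformly coercive. The functional on the right and its $b$-derivatives have norm $O(\e^{-2})$. Differentiating the equation gives $\en{\p_b^j\sigma}\ls\e^{-2}$, and so $|\p_b^5\widetilde J|\ls\e^{-2}$.

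\emph{Step 2: The dual solution.} Let $V=(I-K)^{-1}\phi\ge0$ in $\Omega_b$. Subtracting the equations for $\widetilde\rho$ and $\rho$, and using the symmetry of $K$, we get
\begin{align}\label{difference}
\widetilde J-J=\iint_{\Omega_b^2}k_\e(x-y)\,(\widetilde\cV-\cV)\,V(x)\big(\widetilde\rho(y)-g(w)\big)\,dx\,dy.
\end{align}
To estimate $V$, extend $v=Q_1\phi$ to $C_c^3(\R^3)$, with norm bounded uniformly in $b$. Then $v-k_\e*v=\e^2\phi+O(\e^3)$ in $\Omega_b$, and $|v(x-tw)|\ls t-t_b$ for $t\ge t_b$. Hence
\begin{align*}
(I-K)v=\e^2\phi+O(\e^3)+O(\e)(1-K1).
\end{align*}
The same identity with $1$ in place of $\phi$ shows, by positivity, that $(I-K)^{-1}1\ls\e^{-2}$. Therefore $|\e^2V-v|\ls\e$.

By Hopf's lemma $v\simeq\mu$. So $V\ls\e^{-2}(\mu+\e)$ everywhere, and $V\gtrsim\e^{-1}$ where $\mu\ge C\e$, for large $C$. From any $x$ with $\mu(x)\le\e$, a fixed fraction of the mass of $k_\e(x-\cdot)$ lies on visible points with $\mu\ge C\e$. Since $V\ge KV$, we conclude that
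\begin{align}\label{V}
V\ls\e^{-2}\ \text{ in }\Omega_b,\qquad V\simeq\e^{-1}\ \text{ where }\mu\le\e.
\end{align}

\emph{Step 3: Pairs blocked by the groove.} Choose $\lambda<\operatorname{dist}(\operatorname{supp}\chi_i,\R\setminus I_i)$ such that $\chi_i(s)=1$ for $|s-s_i|\le2\lambda$. Pairs with $|x-y|\ge\lambda$ contribute $O(\e^{-2}e^{-\lambda/\e})$ to \eqref{difference}. Let $A$ be the contribution of the shorter pairs.

A short segment either misses the slab $\{x_1\in\operatorname{supp}\chi_i\}$ or lies in the slab $\{x_1\in I_i\}$. In the first case $\widetilde\cV=\cV$. In the second case $\widetilde\cV=1$, because the part of $\Omega_0$ in that slab is convex. For small $b\le0$, the function $Z_b$ is convex on $I_i$, so $\cV=1$ as well and $A=0$.

Let $b=\delta^2$, and let $\mathcal N$ be the set of short blocked pairs in the slab $\{x_1\in I_i\}$. On $I_i$ we have $Z_b''<0$ only where $|s-s_i|<\delta$. So the segments of $\mathcal N$ lie in the region where
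\begin{align*}
Z_b(s)=\text{affine function}+a_iP(s-s_i),\qquad P(s)=s^4-\delta^2s^2.
\end{align*}
We claim that
\begin{align}\label{mass}
\iint_{\mathcal N}k_\e(x-y)\,dx\,dy\simeq\delta^9\e^{-1}\quad\text{for }\delta\le\e.
\end{align}

For the upper bound, let $(x,y)\in\mathcal N$, and let $z=(1-t)x+ty$ minimize $\psi_b$ on $[x,y]$. Then $0<t<1$ and $\psi_b(z)\le0$. Put $s=x_1-s_i$, $s'=y_1-s_i$ and $s''=z_1-s_i$. The second divided difference of the fourth power at these points is
\begin{align*}
\Sigma=\tfrac12\big(s^2+s'^2+s''^2+(s+s'+s'')^2\big).
\end{align*}
Since $\psi_b+a_iP$ is concave on the segment,
\begin{align*}
0<(1-t)\psi_b(x)+t\psi_b(y)&\le a_i\big(P(s'')-(1-t)P(s)-tP(s')\big)\\
&=a_it(1-t)(s-s')^2(\delta^2-\Sigma).
\end{align*}
Hence $|s|,|s'|\le2\delta$ and $\psi_b(x),\psi_b(y)\le a_i\delta^2(s-s')^2$. Near this part of the boundary use the coordinates $(x_1,\vartheta,\psi_b)$, where $\vartheta$ is the polar angle of $(x_2,x_3-\frac12)$. They give
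\begin{align*}
\iint_{\mathcal N}k_\e\ls\e^{-1}\iint_{|s|,|s'|\le2\delta}\int_{-\pi}^{\pi}\frac{\delta^4(s-s')^4}{(s-s')^2+\vartheta^2}\,d\vartheta\,ds\,ds'\ls\delta^9\e^{-1}.
\end{align*}

For the lower bound, consider the pairs of points in the unit ball with
\begin{align*}
-s,\,s'\in[\tfrac\delta3,\tfrac\delta2],\qquad|x_2|\le\tfrac14,\qquad|x_2-y_2|\le\delta,\qquad0<\psi_b(x),\psi_b(y)<\tfrac8{81}a_i\delta^4.
\end{align*}
On such a segment $\psi_b+a_iP$ is affine and negative at both ends. So $\psi_b<0$ at the point where $x_1=s_i$, and the pair is blocked. These pairs have measure $\simeq\delta^{11}$ and satisfy $|x-y|\simeq\delta$, so $k_\e\simeq\e^{-1}\delta^{-2}$ on them. This proves \eqref{mass}.

\emph{Step 4: Sign of the integrand.} On $\mathcal N$ we have $\mu(x),\mu(y)\ls\delta^4\le\e^4$. Since $g$ is even with average $\frac13$,
\begin{align*}
\widetilde\rho(y)\ge\int_{\Omega_b^c}k_\e(y-y')\,g\Big(\frac{y-y'}{|y-y'|}\Big)dy'=\frac16+o(1)\quad\text{as }\e\to0.
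\end{align*}
At the minimum point $z$ we have $w\cdot\nabla\psi_b=0$ and $(w\cdot\nabla)^2\psi_b\ge0$. As $Z_b''\ge-2a_i\delta^2$ there, the second relation gives $\theta'(|z|^2)\le a_i\delta^2$. The first then gives $|w_3|\le\frac14+O(\delta^2)$. Thus $g(w)\le\frac1{16}+o(1)$, and $\widetilde\rho(y)-g(w)\simeq1$ on $\mathcal N$. Together with \eqref{V} and \eqref{mass}, this yields $A(\e,\delta^2)\simeq\delta^9\e^{-2}$.
\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of Theorem \ref{counter}]
Suppose that $J(\cdot,\bb)$ has an expansion \eqref{no expansion} for every $\bb\in X$. We may take $\nu\le1$ and, since $J$ is bounded, $0\le\alpha_j\le8$. Let $S$ be the dilation $SI(\e)=I(2\e)$. Then $(S-2^\alpha)^{\ell+1}$ annihilates $\e^\alpha(\ln\e)^\ell$.

For $L,l\in\mathbb N$, let $X_{L,l}$ be the set of $\bb$ for which there are $\tau_1,\dots,\tau_L\in[1,2^8]$ with
\begin{align}\label{annihilate}
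\big|(S-\tau_1)\cdots(S-\tau_L)J(\e,\bb)\big|\le l\,\e^{7+1/l}\quad\text{for all }\e>0.
\end{align}
These sets are closed and cover $X$. By Baire's theorem one of them has an interior point. In the product topology, it then contains a whole segment $\{b_i\in[-1,1]\}$ for some $i$, with the other coordinates fixed. On this segment put
\begin{align*}
\Delta_\delta(\e)=-\sum_{j=0}^5(-1)^j\binom5jJ\big(\e,(1-j)\delta^2\big).
\end{align*}
Only the term $j=0$ has $b>0$. So Proposition \ref{groove} gives, for $\delta\le\e$,
\begin{align*}
\Delta_\delta(\e)=A(\e,\delta^2)+O(\delta^{10}\e^{-2})+O\big(\e^{-2}e^{-\lambda/\e}\big).
\end{align*}
Hence, along a suitable sequence $\delta\to0$, the limits $d_j=\lim\delta^{-7}\Delta_\delta(2^j\delta)$ exist for all $j\ge0$, and $d_j\simeq4^{-j}$.

On the other hand, apply to $\Delta_\delta$ the product of the six operators in \eqref{annihilate} that belong to the six values of $b$. The result is $O(\e^{7+1/l})$, uniformly in $\delta$. Evaluate it at $\e=2^j\delta$, divide by $\delta^7$, and pass to a subsequence along which the $6L$ numbers $\tau$ converge. We find that $(d_j)$ is annihilated by a product of operators $S-\tau$ with $\tau\ge1$, where $S$ is now the shift $j\mapsto j+1$. Each of these operators maps the space of sequences tending to zero injectively into itself. So $d_j=0$ for all $j$, which contradicts $d_j\simeq4^{-j}$.
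\end{proof}

\begin{thebibliography}{99}

\bibitem{Atiyah} {\sc M.~F. Atiyah}, {\em Resolution of singularities and division of distributions}, Comm. Pure Appl. Math., 23 (1970), pp.~145--150.

\bibitem{BSS} {\sc C.~Bardos, R.~Santos, and R.~Sentis}, {\em Diffusion approximation and computation of the critical size}, Trans. Amer. Math. Soc., 284 (1984), pp.~617--649.

\bibitem{BLP} {\sc A.~Bensoussan, J.-L. Lions, and G.~C. Papanicolaou}, {\em Boundary layers and homogenization of transport processes}, Publ. Res. Inst. Math. Sci., 15 (1979), pp.~53--157.

\bibitem{BM88} {\sc E.~Bierstone and P.~D. Milman}, {\em Semianalytic and subanalytic sets}, Publ. Math. IH\'ES, 67 (1988), pp.~5--42.

\bibitem{BM} {\sc E.~Bierstone and P.~D. Milman}, {\em Resolution of singularities in Denjoy--Carleman classes}, Selecta Math. (N.S.), 10 (2004), pp.~1--28.

\bibitem{DV} {\sc E.~Dematt\`e and J.~J.~L. Vel\'azquez}, {\em On the diffusion approximation of the stationary radiative transfer equation with absorption and emission}, arXiv:2309.11437.

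\bibitem{DvD} {\sc J.~Denef and L.~van den Dries}, {\em $p$-adic and real subanalytic sets}, Ann. of Math., 128 (1988), pp.~79--138.

\bibitem{Greenblatt} {\sc M.~Greenblatt}, {\em Resolution of singularities, asymptotic expansions of oscillatory integrals, and related phenomena}, arXiv:0709.2496.

\bibitem{GW} {\sc Y.~Guo and L.~Wu}, {\em $L^2$ diffusive expansion for neutron transport equation}, arXiv:2301.11996.

\bibitem{Hormander} {\sc L.~H\"ormander}, {\em The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Jeanquartier} {\sc P.~Jeanquartier}, {\em D\'eveloppement asymptotique de la distribution de Dirac attach\'ee \`a une fonction analytique}, C. R. Acad. Sci. Paris S\'er. A, 271 (1970), pp.~1159--1161.

\bibitem{LK} {\sc E.~W. Larsen and J.~B. Keller}, {\em Asymptotic solution of neutron transport problems for small mean free paths}, J. Math. Phys., 15 (1974), pp.~75--81.

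\bibitem{LR} {\sc J.-M. Lion and J.-P. Rolin}, {\em Int\'egration des fonctions sous-analytiques et volumes des sous-ensembles sous-analytiques}, Ann. Inst. Fourier, 48 (1998), pp.~755--767.

\bibitem{Ouyang} {\sc Z.~Ouyang}, {\em Diffusive limit of the unsteady neutron transport equation in bounded domains}, arXiv:2303.15424.

\bibitem{OW} {\sc Z.~Ouyang and L.~Wu}, {\em Kinetic wedge layers and diffusive limit of neutron transport in polygonal domains}, arXiv:2609.00698.

\bibitem{RSW} {\sc J.-P. Rolin, P.~Speissegger, and A.~J. Wilkie}, {\em Quasianalytic Denjoy--Carleman classes and o-minimality}, J. Amer. Math. Soc., 16 (2003), pp.~751--777.

\bibitem{Sone} {\sc Y.~Sone}, {\em New kind of boundary layer over a convex solid boundary in a rarefied gas}, Phys. Fluids, 16 (1973), pp.~1422--1424.

\bibitem{Taylor} {\sc M.~E. Taylor}, {\em Partial Differential Equations II}, Springer, 1996.

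\bibitem{Widom} {\sc H.~Widom}, {\em Asymptotic Expansions for Pseudodifferential Operators on Bounded Domains}, Lecture Notes in Math. 1152, Springer, 1985.

\bibitem{WuBook} {\sc L.~Wu}, {\em Asymptotic analysis of transport equation in bounded domains}, arXiv:2002.02766.

\bibitem{Wu20} {\sc L.~Wu}, {\em Boundary layer of transport equation with in-flow boundary}, Arch. Ration. Mech. Anal., 235 (2020), pp.~2085--2169.

\bibitem{Wu21} {\sc L.~Wu}, {\em Diffusive limit of transport equation in 3D convex domains}, Peking Math. J., 4 (2021), pp.~203--284.

\bibitem{WG} {\sc L.~Wu and Y.~Guo}, {\em Geometric correction for diffusive expansion of steady neutron transport equation}, Comm. Math. Phys., 336 (2015), pp.~1473--1553.

\bibitem{WYG} {\sc L.~Wu, X.~Yang, and Y.~Guo}, {\em Asymptotic analysis of transport equation in annulus}, J. Stat. Phys., 165 (2016), pp.~585--644.

\end{thebibliography}

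\end{document}
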